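# A first-arrival proof of volume concentration for Poisson cylinder processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Baci, Betken, Gusakova and Thäle bounded both tails of the volume that a stationary Poisson cylinder process covers in a compact window. Their proof rests on a covariance identity from stochastic analysis on Poisson space. We give an elementary one-page proof, with the same constants and no additional hypotheses. The idea is to let the cylinders through a fixed point arrive one at a time and to restart the clock at the first arrival. We also show that the extension to lower-order intrinsic volumes stated in their arXiv paper is false.

## 1. The theorem and its background

Let $0\le k<d$. Write $\lambda_n$ for $n$-dimensional Lebesgue measure and $\pi:\mathbb R^d\to\mathbb R^{d-k}$ for the projection onto the first $d-k$ coordinates. For sets $L,K$, put $L-K=\{u-v:u\in L,\ v\in K\}$.

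Let $(\Theta,\Xi)$ be a random pair with law $\mathbb Q$, where $\Theta$ is a rotation of $\mathbb R^d$ and $\Xi\subset\mathbb R^{d-k}$ is nonempty and compact. Assume
$$m:=\mathbb E\lambda_{d-k}(\Xi)\in(0,\infty).$$
Take a Poisson process of triples $(x,\theta,K)$ with intensity measure $\gamma\,\lambda_{d-k}\otimes\mathbb Q$, where $0<\gamma<\infty$. Let $Z$ be the union of the corresponding cylinders
$$C(x,\theta,K)=\theta\big((K+x)\times\mathbb R^k\big).$$
For a compact set $W\subset\mathbb R^d$ of positive volume, put $F=\lambda_d(Z\cap W)$ and
$$a=\gamma m,\qquad p=1-e^{-a},\qquad D=\operatorname{diam}(W)^k,\qquad H=D\,\lambda_{d-k}(\Xi).$$
Finally, let $\Psi(t)=e^t-1-t$ and
$$B(s)=\frac pm\,\mathbb E\big[\lambda_{d-k}(\pi\Theta^TW-\Xi)\,\Psi(sH)\big]\in[0,\infty].$$

**Theorem 1.** *For every $s\in\mathbb R$,*
$$\log\mathbb E e^{s(F-\mathbb EF)}\ \le\ \frac{p\,\lambda_d(W)}{mD}\,\mathbb E\Psi(sH)\ \le\ B(s).\tag{1}$$
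*Consequently, for every $r\ge0$ and either choice of sign,*
$$\mathbb P\big(\pm(F-\mathbb EF)\ge r\big)\le\exp\Big(\inf_{s\ge0}\big(B(\pm s)-rs\big)\Big).\tag{2}$$

The two inequalities (2) are the main volume theorem of Baci, Betken, Gusakova and Thäle [3, Theorem 3.2]. Statement numbers in cited papers refer to their arXiv versions.

### Previous work

For the Boolean model, which is the case $k=0$, the result is due to Gieringer and Last [6]. They improved cumulant bounds of Heinrich [9]. Their Theorem 3.4 and Remark 2.4 treat general Poisson unions of sets, and Theorem 1 can also be deduced from them.

The proofs in [3] and [6] follow the same route:

1. Start from a covariance identity for Poisson functionals [10, Theorem 20.2], which is derived from the Fock space representation.
2. Deduce an abstract concentration inequality [6, Corollary 2.3].
3. Verify its integrability hypotheses.
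4. Estimate the difference operator along a thinning interpolation. This produces the factor $p/m$.

I know of no other proof of the full statement. Wu's log-Sobolev approach [11] gives $\gamma$ in place of $p/m$, and so loses the unbounded factor $a/(1-e^{-a})$; see [6, Remark 3.7]. The later bound of Gusakova, Sambale and Thäle [8, Proposition 5.3] assumes that the bases have bounded volume.

### What is new

The main contribution is the proof in Section 2, which replaces all four steps by one set inclusion. The factor $p$ appears as the probability that a first arrival occurs by time $a$. The proof uses only three basic facts about Poisson processes:

- Restrictions to disjoint sets are independent.
- A process of finite total intensity $a>0$ consists of a Poisson$(a)$ number of i.i.d. points, drawn from the normalised intensity measure.
- The number of partial sums of i.i.d. standard exponential variables that fall in $(0,a]$ is Poisson$(a)$.

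Section 3 shows that the same argument proves the general Gieringer–Last bound. Section 4 disproves the intrinsic-volume statement [3, Theorem 5.4] for every order below $d$ at which it is defined. At order $d$, that statement is a special case of Theorem 1. Neither section is needed for the proof of Theorem 1.

### Credit for the method

The argument is a form of size biasing. Goldstein and Penrose [7] size-biased the volume covered by a fixed number of balls by conditioning a point to be covered. Their Lemma 3.2 uses a first-success argument for binomial variables, a discrete relative of our restart.

Deriving concentration from size-bias couplings, through a differential inequality for the moment generating function, is due to Ghosh and Goldstein [5]; see also [1, 4]. The coverage applications in [4, 5] bound the increment of the coupling by a constant. Here it is bounded by an *independent random variable*, which preserves the whole law of the base and gives the constants in (2). Independent size-bias increments are familiar from infinitely divisible laws [2].

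## 2. Proof of Theorem 1

**Step 1: a volume bound.** On $\theta^TW$, each of the last $k$ coordinates stays in an interval of length $\operatorname{diam}(W)$. Hence, for compact $L\subset\mathbb R^{d-k}$,
$$\lambda_d\big(W\cap\theta(L\times\mathbb R^k)\big)\le D\,\lambda_{d-k}(L).\tag{3}$$
Taking $L=\pi\theta^TW$ gives, for every nonempty compact $K$,
$$\lambda_d(W)/D\le\lambda_{d-k}(\pi\theta^TW)\le\lambda_{d-k}(\pi\theta^TW-K).$$
Since $\Psi\ge0$, this proves the second inequality in (1).

**Step 2: restarting at the first arrival.** Fix $y\in W$. The cylinder $C(x,\theta,K)$ contains $y$ exactly when $x\in\pi\theta^Ty-K$, a set of volume $\lambda_{d-k}(K)$. So the cylinders through $y$ have total intensity $a$, and their marks $(\theta,K)$ have law $m^{-1}\lambda_{d-k}(K)\,\mathbb Q(d\theta,dK)$.

Take the following objects, all independent:

- the union $U$ of the cylinders that miss $y$;
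- i.i.d. cylinders $C_1,C_2,\dots$ through $y$, drawn from the normalised intensity measure, with bases $K_1,K_2,\dots$;
- the partial sums $T_1<T_2<\cdots$ of i.i.d. standard exponential variables.

We may realise $Z$, and define a second set $Z'$, by
$$Z=U\cup\bigcup_{i\ge1:\ T_i\le a}C_i,\qquad\qquad Z'=U\cup\bigcup_{i\ge2:\ T_i-T_1\le a}C_i .$$
The set $Z'$ is built by the same rule as $Z$, after discarding the first cylinder and the first exponential variable. Thus $Z'$ has the law of $Z$, and $Z'$, $T_1$, $K_1$ are independent. Moreover,
$$\{y\in Z\}=\{T_1\le a\}\qquad\text{and}\qquad Z\subset Z'\cup C_1 .$$
By (3), the inclusion gives
$$F\le\lambda_d(Z'\cap W)+D\lambda_{d-k}(K_1).$$

Put
$$M(s)=\mathbb Ee^{sF},\qquad \varphi(s)=\mathbb Ee^{sD\lambda_{d-k}(K_1)}=\frac{\mathbb E[He^{sH}]}{mD}\in(0,\infty].$$
Since $\mathbb P(T_1\le a)=p$, independence yields
$$\mathbb E\big[\mathbf 1\{y\in Z\}\,e^{sF}\big]\le p\,\varphi(s)\,M(s)\quad\text{for }s\ge0,\tag{4}$$
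and the reverse inequality for $s\le0$. These inequalities concern only the law of the process, so they hold for the original $Z$ and every $y\in W$.

**Step 3: integration.** The variable $F=\int_W\mathbf 1\{y\in Z\}\,dy$ is bounded, so $M'(s)=\mathbb E[Fe^{sF}]$. Integrating (4) over $y\in W$ gives
$$(\log M)'(s)\le p\,\lambda_d(W)\,\varphi(s)\quad\text{for }s\ge0,$$
and the reverse inequality for $s\le0$. At $s=0$ this says $\mathbb EF=p\lambda_d(W)$.

Now integrate from $0$ to $s$. For $s<0$, both the inequality and the orientation of the integral are reversed. So for every real $s$, by Tonelli's theorem,
$$\log M(s)\le p\,\lambda_d(W)\int_0^s\varphi(u)\,du=\frac{p\,\lambda_d(W)}{mD}\,\mathbb E\big[e^{sH}-1\big].$$
Subtracting $s\,\mathbb EF$ and using $\mathbb EH=mD$ gives the first inequality in (1). Markov's inequality applied to $e^{\pm s(F-\mathbb EF)}$, $s\ge0$, gives (2). ∎

## 3. General Poisson unions

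The restart uses no geometry. Consider a Poisson process with $\sigma$-finite intensity measure $\Lambda$ on a space $X$, and a $\sigma$-finite measure space $(Y,\rho)$. To each $x\in X$ attach a set $C_x\subset Y$, with $\{(x,y):y\in C_x\}$ measurable. Let $Z$ be the union of the sets attached to the Poisson points, and let $F=\rho(Z)$. Put
$$h(x)=\rho(C_x),\qquad a(y)=\Lambda\{x:y\in C_x\},\qquad h^*(x)=\int_{C_x}\tau(a(y))\,\rho(dy),$$
where $\tau(t)=(1-e^{-t})/t$, with $\tau(0)=1$ and $\tau(\infty)=0$. The following is the exponential-moment form of [6, Theorem 3.4], for both signs of $s$.

**Proposition 2.** *If $\int h\,d\Lambda<\infty$, then for all $s\in\mathbb R$,*
$$\log\mathbb Ee^{s(F-\mathbb EF)}\le\int_{\{h>0\}}\frac{h^*}{h}\,\Psi(sh)\,d\Lambda .$$

*Proof.* First let $\rho$ be finite, and write $M(s)=\mathbb Ee^{sF}$. Since $\int a\,d\rho=\int h\,d\Lambda$, we have $a(y)<\infty$ for almost every $y$. For such $y$, Step 2 with $F\le\rho(Z')+\rho(C_1)$ gives
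$$\mathbb E\big[\mathbf 1\{y\in Z\}e^{sF}\big]\le M(s)\,\tau(a(y))\int\mathbf 1\{y\in C_x\}\,e^{sh(x)}\,\Lambda(dx)$$
for $s\ge0$, and the reverse for $s\le0$. If $a(y)=0$, both sides vanish.

Integrating over $y$ gives $(\log M)'(s)\le\int h^*e^{sh}\,d\Lambda$, again reversed for $s\le0$. In particular $\mathbb EF=\int h^*\,d\Lambda$. Integrate in $s$ as in Step 3.

For $\sigma$-finite $\rho$, restrict $\rho$ to sets of finite measure increasing to $Y$. Restriction can only decrease the right-hand side, because $\Psi(st)/t$ is nondecreasing in $t>0$. The restricted variables increase to $F$, and their means increase to $\mathbb EF<\infty$. Fatou's lemma finishes the proof. ∎

## 4. The extension to intrinsic volumes fails

Let $V_j$ be the $j$th intrinsic volume, extended additively to finite unions of compact convex sets, and put $F_j=V_j(Z\cap W)$. Suppose that $W$ and $\Xi$ are convex, $\mathbb Q$ is rotation invariant, $j\ge k$, and $m_i:=\mathbb EV_i(\Xi)\in(0,\infty)$ for $j-k\le i\le d-k$.

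Theorem 5.4 of [3] asserts (2) for $F_j$, with the lower tail restricted to $0\le r\le\mathbb EF_j$, and with $B$ replaced by
$$B_j(s)=\mathbb E\Big[\lambda_{d-k}(\pi\Theta^TW-\Xi)\,\Psi(sH_j)\sum_{u=0}^{d-j}\beta_uH_j^{u/j}\Big].$$
Here
$$H_j=\sum_{i=j-k}^{\min(d-k,\,j)}\binom k{j-i}\operatorname{diam}(W)^{j-i}\,V_i(\Xi).$$
The coefficients are $\beta_0=p/m$, $\beta_1=0$ and, for $u\ge2$,
$$\beta_u=\sum_{\substack{2\le t\le u\\ t\text{ even}}}\frac{\mathbb P(\mathrm{Poisson}(a)>t)}{m^{t+1}}\sum_{\substack{q_1+\dots+q_t=u\\ q_i\ge1}}c_{d,j,q}\prod_{i=1}^tm_{d-k-q_i}.\tag{5}$$
The positive constants $c_{d,j,q}$ depend only on $d$, $j$ and $q=(q_1,\dots,q_t)$; their values do not matter here.

For $j=d$ we have $B_d=B$, so Theorem 1 proves the assertion. For $j=0$ the exponent $u/j$ is undefined. In every other case the assertion is false.

**Proposition 3.** *Let $\max(1,k)\le j\le d-1$ and let $W$ be the unit ball. There are $\gamma$ and $\mathbb Q$ satisfying the hypotheses above for which both asserted tail bounds fail. The bases can be chosen with nonempty interior.*

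*Proof.* Put $\ell=j-k$, so $0\le\ell<d-k$. Superpose two independent cylinder processes, each with uniform directions independent of the bases:

- *Thick* cylinders have intensity $1$. Their base is the centred ball of radius $2$.
- *Thin* cylinders have intensity $n\ge1$. Their base is the image of an $\ell$-dimensional unit cube (a point if $\ell=0$) under a uniform orthogonal map of $\mathbb R^{d-k}$.

Then $\gamma=n+1$, and the hypotheses hold.

*What the assertion would give.* For $i>\ell$, the functional $V_i$ vanishes on thin bases, so $\gamma m_i$ does not depend on $n$. In particular, neither does $a$. In (5), the condition $t\ge2$ forces $q_i<d-j$, that is, $d-k-q_i>\ell$. Hence every $\beta_u/\gamma$ is independent of $n$.

The bases are uniformly bounded. So there is a constant $c$, independent of $n$, with $B_j(s)\le cns^2$ for $|s|\le1$. Choosing $s=n^{-1/2}$, the asserted bounds would give
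$$\mathbb P\big(\pm(F_j-\mathbb EF_j)\ge r\big)\le e^{c-r/\sqrt n}\tag{6}$$
in their respective ranges of $r$.

*The mean.* Let $Z_0$ be the union of the thick cylinders and $Z_1$ that of the thin ones. On compact convex sets of dimension at most $j$, the functional $V_j$ equals the Hausdorff measure $\mathcal H^j$. By additivity, the same holds on finite unions of such sets. Therefore
$$F_j=V_j(Z_0\cap W)+\mathcal H^j\big(Z_1\cap(W\setminus Z_0)\big).$$

By inclusion–exclusion, a union of $N$ compact convex subsets of $W$ has $|V_j|\le2^NV_j(W)$. The number of cylinders meeting $W$ is Poisson with finite mean. So the first term is integrable, and its mean does not depend on $n$.

The thin cylinders almost surely lie in distinct $j$-flats, so their overlaps are $\mathcal H^j$-null. For a thin base $K$ and a Borel set $A$, Fubini's theorem gives $\int\mathcal H^j(C(x,\theta,K)\cap A)\,dx=\lambda_d(A)$. Given $Z_0$, the second term therefore has mean $n\lambda_d(W\setminus Z_0)$. Hence
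$$r_n:=\mathbb EF_j-V_j(W)=n\,e^{-a}\lambda_d(W)+O(1).$$
For large $n$ we have $0<r_n<\mathbb EF_j$.

*The contradiction.* A thick cylinder with $|x|\le1$ contains $W$. Such a cylinder is present with a probability $\delta>0$ that does not depend on $n$, and then $F_j-\mathbb EF_j=-r_n$. The lower-tail bound in (6) would therefore give
$$\delta\le e^{c-r_n/\sqrt n}.$$
The upper-tail bound, integrated over $r\ge0$, would give
$$\delta\,r_n\le\mathbb E(F_j-\mathbb EF_j)^-=\mathbb E(F_j-\mathbb EF_j)^+\le e^c\sqrt n .$$
Both conclusions are false for large $n$.

*Bases with interior.* Fix such an $n$ and replace each thin base by its closed $\varepsilon$-neighbourhood. As $\varepsilon\downarrow0$, every intersection of $W$ with finitely many cylinders decreases to the original intersection. By inclusion–exclusion and continuity of $V_j$ on compact convex sets, $F_j$ converges almost surely to its original value. It is dominated by $2^NV_j(W)$, where $N$ counts the cylinders meeting $W$ when $\varepsilon=1$.

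Thus $r_n$ converges to its original value. So do the numbers $B_j(\pm n^{-1/2})$, while $\delta$ is unchanged. Both contradictions persist for small $\varepsilon>0$. ∎

The argument in [3] replaces two factors in the covariance integrand by upper bounds. This is valid for the volume, where both factors are nonnegative. For $j<d$, adding a cylinder can decrease $V_j$, and both factors can be negative.

Proposition 3 concerns the arXiv text of [3]; I have not compared it with the journal text. The example uses two base shapes, so it does not decide the single-shape case [3, Corollary 5.6].
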